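\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Minimal configurations on a quasicrystal]{Rotation numbers of minimal configurations\\ on a quasicrystal: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gambaudo, Guiraud and Petite proved that minimal configurations of the Frenkel-Kontorova model on a quasicrystal have a rotation number, which depends continuously on the configuration and takes all non negative values. We give a short self-contained proof. The three statements are deduced from one estimate on finite chains: all long pieces of a minimal segment have nearly the same mean spacing. The proof uses neither the hull of the quasicrystal, nor Kakutani-Rohlin towers, nor a dense family of special rotation numbers.
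\end{abstract}

\maketitle

\section{Introduction}

In the Frenkel-Kontorova model, atoms on a line are tied to their nearest neighbors by a potential $U$ and feel a substrate through a potential $V$. A {\it configuration} is a non decreasing sequence $\theta=(\theta_n)_{n\in\Z}$ of real numbers. A {\it segment} is a finite non decreasing sequence $S=(\theta_0,\dots,\theta_n)$. We say that $S$ has $n$ {\it bonds}, {\it span} $[\theta_0,\theta_n]$ and {\it length} $\theta_n-\theta_0$. Its energy is
$$\mathcal H(S)=\sum_{k=0}^{n-1}\big(U(\theta_k-\theta_{k+1})+V(\theta_k)\big).$$
The usual hypotheses are:
\begin{itemize}
\item $U$ and $V$ are of class $C^2$;
\item $U''>0$ everywhere;
\item $U(x)/|x|\to+\infty$ as $|x|\to\infty$.
\end{itemize}
A segment is {\it minimal} if it has least energy among the segments with the same extremities and the same number of bonds. It is {\it freely minimal} if this remains true when the competitors are not required to be non decreasing. A configuration is (freely) minimal when each of its segments $(\theta_i,\dots,\theta_j)$ is. It has {\it rotation number} $\rho\in\R$ if $\theta_n/n\to\rho$ as $n\to\pm\infty$.

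For periodic $V$, minimal configurations are described by the theory of Aubry and Le Daeron \cite{AD} and Mather \cite{Ma} (see \cite{Ba} for an account). Gambaudo, Guiraud and Petite \cite{GGP} considered the following more general substrates. Call two segments {\it equivalent} if one is a translate of the other. An increasing sequence $\Q=(s_k)_{k\in\Z}$ is a {\it quasicrystal} if it has these three properties:
\begin{itemize}
\item {\it Finite local complexity.} The segments of $\Q$ shorter than any given bound fall into finitely many equivalence classes.
\item {\it Repetitivity.} Given a segment of $\Q$, every long enough interval contains an equivalent segment of $\Q$.
\item {\it Uniform pattern distribution.} Given a class $w$ of segments of $\Q$, the number of its members lying in $[x,x+M]$ is $(\nu(w)+o(1))M$ as $M\to+\infty$, uniformly in $x$, for some constant $\nu(w)$.
\end{itemize}
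We say that $V$ is a {\it short range potential} associated with $\Q$ if, for some $R>0$,
$$(\Q-x)\cap B_R(0)=(\Q-y)\cap B_R(0)\quad\Longrightarrow\quad V(x)=V(y).$$

\medskip
{\sl Our purpose is to give an elementary proof of the main result of \cite{GGP}.}

\begin{teo}[Gambaudo, Guiraud, Petite]\label{main}
Let $V$ be a short range potential associated with a quasicrystal. Then:
\begin{itemize}
\item[(i)] each minimal configuration $\theta$ has a rotation number $\rho(\theta)\in[0,+\infty)$;
\item[(ii)] the map $\theta\mapsto\rho(\theta)$ is continuous on the set of minimal configurations, for the product topology;
\item[(iii)] each $\rho\geq0$ is the rotation number of a minimal configuration, which can be chosen freely minimal.
\end{itemize}
\end{teo}

The proof in \cite{GGP} represents the hull of $\Q$ as an inverse limit of branched manifolds, built from nested systems of Kakutani-Rohlin towers. It expresses the rotation number through the invariant measure of the hull. Part (iii) is first obtained for a dense set of values of $\rho$, by minimizing on each branched manifold in turn and following the atoms with homology matrices. A second limit then gives the other values. We know of no other proof of the whole theorem. Du and Su \cite{DS} carry out the same construction explicitly for the Fibonacci chain. Garibaldi, Petite and Thieullen construct calibrated configurations for more general interactions, with towers in \cite{GPT1} and without them in \cite{GPT2}. These are particular minimal configurations, whose rotation number is not prescribed.

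We work instead with finite segments on the real line. To a segment $S$ with length $\ell$ and $n\geq1$ bonds we attach the number
$$\Phi(S)=\frac{\ell}{\ell+n}\in[0,1),$$
which is its mean spacing $\ell/n$ read in the coordinate $t\mapsto t/(1+t)$. Proposition \ref{key} states that $\Phi$ is nearly the same on a minimal segment and on each of its subsegments with many bonds, {\it uniformly over all minimal segments}. Part (i) then comes from the Cauchy criterion, and Part (ii) from the continuity of a uniform limit. For Part (iii) we fix two distant extremities, put the right number of atoms between them, minimize, and pass to the limit once.

Section \ref{sub} collects what we need about the substrate. Section \ref{com} proves the estimate, and Section \ref{pf} deduces the theorem. Section \ref{fin} records some by-products.

\medskip
\noindent{\bf Remark:} Several ideas are borrowed, although no outside result is used. Lemma \ref{exch} is a variant of \cite[Proposition 3.3]{GGP}, and the idea of proving it by exchanging two blocks of atoms comes from that paper. We replace its case analysis by a single exchange, which we conclude as in Aubry's crossing lemma \cite{AD,Ba}. Averaging over sliding windows is a standard device in ergodic theorems for almost additive functions (see \cite{LMV}). Monotonicity statements related to Lemmas \ref{strict} and \ref{free} appear in \cite{GPT1,GPT2}.

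\medskip
\noindent{\it Nota Bene:} The definition of minimality in \cite{GGP} can be read with or without the order constraint on competitors. We prove (i) and (ii) for the larger class of configurations and (iii) for the smaller one, so both readings are covered.

\section{Windows in a quasicrystal}\label{sub}

From now on, the intervals $I,J$ are bounded and $|I|$ is the length of $I$. We call $I$ and $I+u$ {\it twins} if $V(x+u)=V(x)$ for all $x\in I$.

The distances $s_{k+1}-s_k$ are bounded by repetitivity, so they take finitely many values by finite local complexity. Let $\delta>0$ be the smallest one, and fix an integer $r>R/\delta$. Given an integer $p\geq1$, a {\it window} is an interval $[s_k,s_{k+p})$, and its {\it type} is the equivalence class of $(s_{k-r},\dots,s_{k+p+r})$. The following facts are immediate:
\begin{itemize}
\item there are finitely many types;
\item two windows of the same type are twins, because $r\delta>R$;
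\item each real number lies in exactly $p$ windows;
\item each window has length at least $p\delta$ and meets $2p-1$ windows, itself included.
\end{itemize}
Let $n_w^+(I)$ be the number of windows of type $w$ that meet $I$, and $n_w^-(I)$ the number of those contained in $I$.

\begin{lem}\label{count}
Given $p\geq1$ and $\eta>0$, there is $L>0$ such that, for every type $w$ and all intervals $I,J$ of length at least $L$,
$$n_w^-(J)\geq4p\qquad\text{and}\qquad\frac{n_w^+(I)}{|I|}\leq(1+\eta)\,\frac{n_w^-(J)}{|J|}.$$
\end{lem}

\begin{proof}
At most $2(p+2r+1)$ of the intervals $[s_{k-r},s_{k+p+r}]$ contain an endpoint of $I$. Up to this error, both $n_w^+(I)$ and $n_w^-(I)$ count the segments of class $w$ in the closure of $I$. Hence $n_w^\pm(I)/|I|\to\nu(w)$ as $|I|\to\infty$, uniformly in the position of $I$. The types are finite in number, and each $\nu(w)$ is positive by repetitivity.
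\end{proof}

We call {\it well} a point where $V$ attains its global minimum.

\begin{lem}\label{well}
There is $L_0>0$ such that each interval of length $L_0$ contains a well.
\end{lem}

\begin{proof}
Take $p=1$. By Lemma \ref{count}, a long enough compact interval contains a twin of every window. So the continuous function $V$ takes all its values there.
\end{proof}

\section{Counting atoms in minimal segments}\label{com}

Set $W(t)=U(-t)-U(0)+tU'(0)$. This function is strictly convex, with $W(0)=W'(0)=0$. Once $n$, $\theta_0$ and $\theta_n$ are fixed, $\mathcal H$ differs by a constant from
$$E(\theta_0,\dots,\theta_n)=\sum_{k=0}^{n-1}W(\theta_{k+1}-\theta_k)+\sum_{k=1}^{n-1}V(\theta_k).$$
We therefore use $E$ as the energy, and call its first sum the {\it elastic energy}. Convexity gives
\begin{align}
W(s)+W(t)&<W(s+t)&&(s,t>0),\label{super}\\
W(b'-a)+W(a'-b)&\leq W(a'-a)+W(b'-b)&&(b\leq a\leq a'\leq b').\label{cross}
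\end{align}
Indeed, in \eqref{cross} the two arguments on the left lie between those on the right and have the same sum. The same holds in \eqref{super} after adding $W(0)$ on the right.

\begin{lem}\label{strict}
A minimal segment of positive length whose span contains a well $z$ is strictly increasing.
\end{lem}

\begin{proof}
Suppose that two consecutive atoms coincide. One of them is neither the first nor the last atom, and removing it lowers $E$ by at least $V(z)$. Choose consecutive remaining atoms $a<a'$ with $z\in[a,a']$. Putting the atom back at $x\in[a,a']$ costs
$$g(x)=W(x-a)+W(a'-x)-W(a'-a)+V(x).$$
If $a<z<a'$, then $g(z)<V(z)$ by \eqref{super}. If $z=a$, then $g(z)=V(z)$ and, as $V'(z)=0$, we have $g'(z)=-W'(a'-a)<0$. The case $z=a'$ is symmetric. So $g(x)<V(z)$ for some $x\in[a,a']$, which contradicts minimality.
\end{proof}

A strictly increasing minimal segment is a critical point of $E$ with respect to its inner atoms:
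\begin{equation}\label{EL}
W'(\theta_{k+1}-\theta_k)=W'(\theta_k-\theta_{k-1})+V'(\theta_k),\qquad 0<k<n.
\end{equation}
Since $W'$ is injective, its first two atoms determine all the others. When such a segment is given, $N(I)$ denotes the number of its atoms in $I$.

\begin{lem}\label{exch}
Let $S=(\theta_0,\dots,\theta_n)$ be a strictly increasing minimal segment, and let $I$ and $I+u$ be disjoint twins contained in its span. Then $N(I)\leq N(I+u)+3$.
\end{lem}

\begin{proof}
We may assume that $I$ contains an atom. Reflecting the line and numbering the atoms backwards only replaces $V(x)$ by $V(-x)$ in $E$, so we may also assume $u>0$. Let $\theta_k$ be the last atom in $I$. We cut $S$ there and slide the second piece back:
$$X=\{\theta_0,\dots,\theta_k\},\qquad Y=\{\theta_k-u,\dots,\theta_n-u\}.$$
Then $I$ lies in the span of $Y$, and contains $N(I)$ points of $X$ and $N(I+u)$ points of $Y$.

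A {\it gap} of a finite set is an open interval between two consecutive points. Call a gap $(\theta_i,\theta_{i+1})$ of $X$ {\it vacant} if $i\geq1$, both its ends lie in $I$, and it contains no point of $Y$. If at most one gap is vacant, then at least $N(I)-3$ gaps inside $I$ contain a point of $Y$, and we are done. Otherwise, choose $c$ in the first vacant gap and $d$ in the last one. In $I\cap(-\infty,c)$ the set $X$ has at most two more points than $Y$, and in $I\cap(d,+\infty)$ at most one more. It is thus enough to prove that
\begin{equation}\label{same}
X\cap[c,d]=Y\cap[c,d].
\end{equation}

Swap the parts of $X$ and $Y$ lying to the right of $c$. The gap $(a,a')$ of $X$ around $c$ is contained in the gap $(b,b')$ of $Y$ around $c$, and the swap replaces them by $(a,b')$ and $(b,a')$. By \eqref{cross}, the total elastic energy of the two sets does not increase. The last vacant gap is still a gap of one set containing no point of the other. For the same reason, then, swapping the parts to the right of $d$ does not increase the total elastic energy either.

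The resulting sets $X'$ and $Y'$ are $X$ and $Y$ with their points in $[c,d]$ exchanged. In particular $X'$ ends at $\theta_k$, where $Y'+u$ begins. So $X'\cup(Y'+u)$ is a strictly increasing segment with $n$ bonds and the same extremities as $S$. Its elastic energy is at most that of $S$, and the sum of the values of $V$ is unchanged because $I$ and $I+u$ are twins. Hence it is minimal. It begins with $\theta_0,\theta_1$, since $\theta_1<c$, so by \eqref{EL} it equals $S$. Comparing the atoms of the two segments in $[c,d]$ gives \eqref{same}.
\end{proof}

Averaging this lemma over all windows gives the main estimate.

\begin{prop}\label{key}
For each $\eps>0$ there is an integer $n_0(\eps)\geq1$ such that
$$|\Phi(S')-\Phi(S)|\leq\eps$$
for every minimal segment $S=(\theta_0,\dots,\theta_n)$ and every subsegment $S'=(\theta_i,\dots,\theta_j)$ with $j-i\geq n_0(\eps)$.
\end{prop}

\begin{proof}
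Let $\eta=\min(1,\eps/4)$. Choose $p\geq6/(\eta\delta)$, then $L\geq L_0$ as in Lemma \ref{count}, and then $n_0\geq L/\eta$. If $S$ is shorter than $L$, both $\Phi(S)$ and $\Phi(S')$ lie in $[0,\eta]$. Assume therefore that $S$ has length at least $L$. By Lemmas \ref{well} and \ref{strict}, it is strictly increasing. Consider the measure $\mu$ and the ratio $F$ given by
$$\mu(I)=|I|+N(I),\qquad F(I)=|I|/\mu(I)\leq1.$$

Let $I$ and $J$ be intervals of length at least $L$ in the span of $S$. For each type $w$, let $P_w$ be a window of least measure among those of type $w$ contained in $J$. Let $P$ be any window of type $w$. Since $n^-_w(J)\geq4p$, some window $P'\subset J$ of type $w$ is disjoint from both $P$ and $P_w$. We apply Lemma \ref{exch} to $P\cap I$ and its twin in $P'$, and then to $P'$ and $P_w$. This gives $N(P\cap I)\leq N(P_w)+6$. As $\mu(P_w)\geq p\delta\geq6/\eta$, it follows that
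$$\mu(P\cap I)\leq\mu(P_w)+6\leq(1+\eta)\,\mu(P_w).$$
Each point lies in exactly $p$ windows. Summing over the windows $P$ that meet $I$ and using Lemma \ref{count}, we get
\begin{align*}
\frac{p\,\mu(I)}{|I|}&\leq(1+\eta)\sum_w\frac{n_w^+(I)}{|I|}\,\mu(P_w)\\
&\leq(1+\eta)^2\sum_w\frac{n_w^-(J)}{|J|}\,\mu(P_w)\ \leq\ (1+\eta)^2\,\frac{p\,\mu(J)}{|J|}.
\end{align*}
Thus
\begin{equation}\label{ratio}
F(J)\leq(1+\eta)^2F(I)\leq F(I)+3\eta,
\end{equation}
and by symmetry $|F(I)-F(J)|\leq3\eta$.

Now take $J=[\theta_0,\theta_n)$, so that $F(J)=\Phi(S)$. If $S'$ has length at least $L$, we conclude with $I=[\theta_i,\theta_j)$, for which $F(I)=\Phi(S')$. Otherwise, let $I$ be a closed interval of length $L$ which contains $S'$ and lies in the span of $S$. Both $\Phi(S')$ and $F(I)$ are at most $L/n_0\leq\eta$, so $\Phi(S')$ and $\Phi(S)$ both lie in $[0,4\eta]$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pf}

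\subsection{Existence of the rotation number}
Let $\theta$ be a minimal configuration. Any two of its segments lie in a third one. By Proposition \ref{key} and the Cauchy criterion, $\Phi(\theta_i,\dots,\theta_j)$ has a limit $\phi(\theta)\in[0,1]$ as $j-i\to\infty$. Letting $S$ exhaust $\theta$ in the proposition, we find
\begin{equation}\label{unif}
|\Phi(\theta_i,\dots,\theta_j)-\phi(\theta)|\leq\eps\qquad\text{whenever } j-i\geq n_0(\eps).
\end{equation}
In particular,
$$\lim_{n\to\pm\infty}\frac{\theta_n-\theta_0}{n}=\rho(\theta):=\frac{\phi(\theta)}{1-\phi(\theta)}\in[0,+\infty].$$

Suppose that $\rho(\theta)=+\infty$. Then $\theta$ is unbounded in both directions and has arbitrarily long gaps. It is strictly increasing by Lemmas \ref{well} and \ref{strict}. Choose $p$ so large that some window $P$ contains four atoms. By Lemma \ref{exch}, each window of the same type which is disjoint from $P$ contains an atom. By Lemma \ref{count}, every long enough interval contains such a window. So the gaps are bounded, a contradiction. Hence $\phi(\theta)<1$, and Part (i) is proved.

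\subsection{Continuity}
By \eqref{unif}, the continuous functions $\theta\mapsto\Phi(\theta_0,\dots,\theta_n)$ converge to $\phi$ uniformly on the set of minimal configurations. Thus $\phi$ is continuous, and so is $\rho=\phi/(1-\phi)$. This is Part (ii).

\subsection{Configurations with a prescribed rotation number}
The next lemma serves only to obtain free minimality.

\begin{lem}\label{free}
A minimal segment whose extremities $a<b$ are wells is freely minimal.
\end{lem}

\begin{proof}
Let $x_0=a,x_1,\dots,x_n=b$ be real numbers. It suffices to make this sequence non decreasing without increasing $E$. First replace each $x_k$ by the nearest point of $[a,b]$. No term $V(x_k)$ increases, since $a$ and $b$ are wells. No elastic term increases, since each increment $t$ is replaced by a number between $0$ and $t$.

Then sort the sequence, which preserves its extremities and the sum of the values of $V$. The unsorted sequence goes from $a$ to $b$, so each gap of the sorted one lies in some upward step $[x_k,x_{k+1}]$. By \eqref{super}, the gaps inside this step have total elastic energy at most $W(x_{k+1}-x_k)$. As $W\geq0$, sorting does not increase the elastic energy.
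\end{proof}

A constant configuration placed at a well minimizes each term of $E$. It is therefore freely minimal, and its rotation number is $0$.

Let now $\rho>0$ and $\alpha=\rho/(1+\rho)$. Choose wells $a_m<0<b_m$ with $a_m\to-\infty$ and $b_m\to+\infty$. The segments from $a_m$ to $b_m$ with $\lceil(b_m-a_m)/\rho\rceil$ bonds form a compact set, so one of them, $S_m$, is minimal. It is freely minimal by Lemma \ref{free}. By construction, $\Phi(S_m)\leq\alpha$ and $\Phi(S_m)\to\alpha$.

Apply Proposition \ref{key} with $\eps_1=(1-\alpha)/2$. For large $m$, each bond of $S_m$ belongs to a subsegment with exactly $n_0(\eps_1)$ bonds. On this subsegment $\Phi\leq1-\eps_1$, so its length is at most $M=n_0(\eps_1)/\eps_1$. Consecutive atoms of $S_m$ are thus at most $M$ apart.

Number the atoms $\theta^m_n$ of $S_m$ so that $\theta^m_0$ is the first non negative one. Then $|\theta^m_n|\leq(|n|+1)M$. In particular the ranges of indices exhaust $\Z$, and a subsequence of $(S_m)$ converges, index by index, to a configuration $\theta$. Given $i<j$ and real numbers $x_{i+1},\dots,x_{j-1}$, we have for large $m$
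$$E(\theta^m_i,\dots,\theta^m_j)\leq E(\theta^m_i,x_{i+1},\dots,x_{j-1},\theta^m_j).$$
This inequality passes to the limit, so $\theta$ is freely minimal. The estimate of Proposition \ref{key} also passes to the limit, and gives
$$|\Phi(\theta_0,\dots,\theta_n)-\alpha|\leq\eps\qquad\text{for all }\eps>0\text{ and }n\geq n_0(\eps).$$
Hence $\phi(\theta)=\alpha$, that is, $\rho(\theta)=\rho$. This proves Part (iii) and completes the proof of Theorem \ref{main}.\qed

\section{Final remarks}\label{fin}

\subsection{Hypotheses}
The growth condition on $U$ was never used, since we only minimized over compact sets. Second derivatives were not used either. Theorem \ref{main} therefore holds as soon as $U$ is $C^1$ and strictly convex and the short range potential $V$ is $C^1$. We did not assume $\Q$ aperiodic, so the same proof covers crystals.

\subsection{Uniformity}
Estimate \eqref{unif} says more than Parts (i) and (ii). The quotient $(\theta_{i+n}-\theta_i)/n$ tends to $\rho(\theta)$ uniformly in $i$, and uniformly over all minimal configurations whose rotation number is below a given bound.

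We also recover the fact, shown in \cite{GGP}, that a minimal configuration with rotation number $0$ is bounded. An unbounded one has a segment $S'$ of length at least $L$, where $L$ corresponds to $\eta=1$ in the proof of Proposition \ref{key}. By \eqref{ratio}, every segment $S$ of the configuration which contains $S'$ satisfies $\Phi(S)\geq\Phi(S')/4$, so $\phi(\theta)>0$.

\end{document}
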